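\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathrm{N}}
\newcommand{\Ht}{\mathrm{H}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\norm}[1]{\left\|#1\right\|}
\title{Optimal hypercontractivity on the symmetric group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Filmus, Kindler, Lifshitz and Minzer proved a hypercontractive inequality for
global functions on $S_n$, and Keevash and Lifshitz sharpened it. Both results
concern specially constructed operators, which are controlled on a limited range
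of degrees. We prove inequalities that hold for all $n$ and all degrees, and are
optimal up to absolute constants.
\begin{enumerate}
\item We find the largest noise rate at which the natural resampling operator is
hypercontractive on global functions, and the time that the random transposition
walk needs. In contrast, the multiplier $f\mapsto\sum_d\rho^df^{=d}$ is not
hypercontractive even on bounded functions.
\item The best constant in the $(2,q)$-inequality for global functions of degree
$d$ is $\Theta(\min\{q/\log q,\,n/d\})^d$. The original bound was $q^{O(d^3)}$,
for even $q$ and $n\ge q^{O(d^2)}$.
\item In the level-$d$ inequality, we improve the dependence on the globalness
parameter from $r^2$ to the optimal $r/\log r$.
\end{enumerate}
\end{abstract}

\section{Introduction}
On the Boolean cube, every function of degree $d$ satisfies
$\norm f_q\le(q-1)^{d/2}\norm f_2$. No bound independent of $n$ is possible on
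$S_n$, as the indicator of $\pi(1)=1$ shows. Global hypercontractivity, developed
for product spaces in~\cite{KLLM,KLM}, says that concentration on small
restrictions is the only obstruction. This paper determines its quantitative
form on $S_n$.

\subsection{Global hypercontractivity on $S_n$}
All norms are expectation norms for the uniform measure, logarithms are natural,
and $c,C$ denote positive absolute constants that may change from line to line.
A \emph{restriction} is a set $T=\{(i_1,j_1),\dots,(i_t,j_t)\}$ with distinct
$i$'s and distinct $j$'s. Let $S_n^T\cong S_{n-t}$ be the set of permutations
with $\pi(i_k)=j_k$ for all $k$, and let $f_T$ be the restriction of $f$ to
$S_n^T$. A function has \emph{degree at most $d$} if it is a linear combination
of indicators of sets $S_n^T$ with $|T|\le d$. We write $f^{\le d}$ for the
orthogonal projection onto such functions, and $f^{=d}=f^{\le d}-f^{\le d-1}$.

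\begin{defn}[\cite{FKLM}]
A function $f\colon S_n\to\mathbb R$ is \emph{$\eps$-global with constant $r$} if
$\norm{f_T}_2\le r^{|T|}\eps$ for all $T$. It is \emph{$(d,\eps)$-global} if
$\norm{f_T}_2\le\eps$ whenever $|T|\le d$.
\end{defn}

Filmus, Kindler, Lifshitz and Minzer~\cite{FKLM} used a coupling with a product
space to build an operator $\mathrm T^{(\rho)}$ such that, for even $q$ and
$\rho\le(10qr)^{-2}$, every $f$ that is $\eps$-global with constant $r$ satisfies
$\|\mathrm T^{(\rho)}f\|_q\le\eps^{1-2/q}\norm f_2^{2/q}$. They deduced that a
$(2d,\eps)$-global function of degree $d$ satisfies
\begin{equation}\label{eq:old}
\norm f_q\le q^{O(d^3)}\eps^{1-2/q}\norm f_2^{2/q},
\qquad\text{provided } n\ge q^{Cd^2},
\end{equation}
and asked whether the condition on $n$ can be removed.

The strongest later result that we know is due to Keevash and
Lifshitz~\cite[Theorem 1.10]{KL}, building on Keller, Lifshitz and
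Marcus~\cite{KLM}. They construct another operator, which is hypercontractive for
$\rho\le\log q/(16rq)$ and has eigenvalues at least $(\rho/72)^d$ on degrees
$d\le10^{-5}n$. To pass from such a statement to~\eqref{eq:old} one has to invert
the operator while controlling restrictions, which eigenvalue bounds alone do not
achieve. For irreducible characters, which are eigenfunctions, Lifshitz and
Marmor~\cite{LM} obtained the constant $(Cq/\log q)^d$.

\subsection{Main results}
Let $\N_\rho f(\pi)=\E f(\pi')$, where $\pi'$ is obtained from $\pi$ by freezing
each coordinate independently with probability $\rho$ and shuffling the values of
the other coordinates uniformly. For $q\ge2$ and $r\ge1$ put
\[
\rho_*(q,r)=r^{-(1-2/q)}\min\Big\{1,\frac{\log(qr)}q\Big\}.
\]

\begin{thm}\label{thm:noise}
There is $c>0$ such that the following holds for all $n$ and all real $q\ge2$,
$r\ge1$.
\begin{enumerate}
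\item If $f$ is $\eps$-global with constant $r$ and $0\le\rho\le c\rho_*(q,r)$,
then $\norm{\N_\rho f}_q\le\eps^{1-2/q}\norm f_2^{2/q}$.
\item For all $\rho\in[0,1]$ and all $d$, the eigenvalues of $\N_\rho$ on
functions of degree at most $d$ are at least $\rho^d$.
\end{enumerate}
\end{thm}

We always have $\rho_*\ge\log q/(rq)$, and the ratio is unbounded as $r$ grows.
For example, when $q=4$ the rate has order $r^{-1/2}$ rather than $r^{-1}$. The
power $r^{-(1-2/q)}$ is familiar from product spaces~\cite{KLLM,KLM}.

In~\cite{FKLM}, the operator $\mathrm T^{(\rho)}$ is motivated as a substitute
for $\Theta(n)$ random transpositions. We can treat that walk itself. Let $\Ht_s$
be the Markov operator of running, for time $s$, the process in which every
transposition is applied at rate $1/n$.

\begin{thm}\label{thm:heat}
There is $C>0$ such that for all $n$, $q\ge2$, $r\ge1$ and $s\ge C\log(qr)$,
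every $f$ that is $\eps$-global with constant $r$ satisfies
$\norm{\Ht_sf}_q\le\eps^{1-2/q}\norm f_2^{2/q}$.
\end{thm}

Next is the optimal form of~\eqref{eq:old}.

\begin{thm}\label{thm:bonami}
There is $C>0$ such that the following holds for all $1\le d\le n$ and all real
$q\ge2$. Put $B=\min\{q/\log q,\ n/d\}$.
\begin{enumerate}
\item If $f$ is $(2d,\eps)$-global of degree at most $d$, then
$\norm f_q\le(CB)^d\eps^{1-2/q}\norm f_2^{2/q}$.
\item If $d\le n/2$ and $f$ is $(d,\eps)$-global, of any degree, then
$\|f^{\le d}\|_q\le(CB)^d\eps^{1-2/q}\|f^{\le d}\|_2^{2/q}$.
\end{enumerate}
\end{thm}

Section~\ref{sec:tight} shows that these results are best possible up to the
values of $c$ and $C$: Theorem~\ref{thm:noise} for all $q,r\ge2$,
Theorem~\ref{thm:heat} for $q\ge3$ and $r\ge2$, and Theorem~\ref{thm:bonami} for
every triple $(n,d,q)$. We do not determine the constants themselves.

One might hope for Theorem~\ref{thm:noise} with the multiplier
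$\sum_d\rho^df^{=d}$, which is the noise operator in a product space. This is
false already for bounded functions, that is, for $r=1$.

\begin{prop}\label{prop:false}
Let $q>2$, $0<\rho_0\le1$, and let $n$ be a perfect square. There are $f$ with
$\norm f_\infty\le1$ and $\rho\in[0,\rho_0]$ such that
$\|\sum_d\rho^df^{=d}\|_q\ge(c\rho_0)^n(n!)^{1/2-1/q}$.
\end{prop}

\subsection{Application: the level-$d$ inequality}
\begin{thm}\label{thm:level}
There is $C>0$ such that the following holds for all $1\le d<n$, $r\ge2$ and
$\gamma_2\ge\gamma_1>0$. If $\norm{f_T}_1\le r^{|T|}\gamma_1$ and
$\norm{f_T}_2\le r^{|T|}\gamma_2$ whenever $|T|\le d$, then
\[
\|f^{=d}\|_2^2\le\gamma_1^2
\left(Cr\Big(1+\frac{\log(\gamma_2/\gamma_1)}{d\log r}\Big)\right)^d .
\]
\end{thm}

Under the same hypothesis, \cite[Theorem 4.1]{KL} gives the bound
$\gamma_1^2(Cr^2d^{-1}\log(\gamma_2/\gamma_1))^d$, for
$d\le\min\{\frac14\log(\gamma_2/\gamma_1),10^{-5}n\}$. The product space
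inequality of~\cite{KLM} also has $r^2$. For a set $A$ of density $\mu$, whose
density in each $S_n^T$ is at most $r^{|T|}\mu$, Theorem~\ref{thm:level} gives
\[
\|1_A^{=d}\|_2^2\le\mu^2\Big(C\,\frac r{\log r}\cdot\frac{\log(1/\mu)}d\Big)^d
\qquad\text{for } 1\le d\le\frac{\log(1/\mu)}{\log r}.
\]
This is tight for every $r\ge2$.

\subsection{Our techniques}
We write $f^{=d}$ as an average of sums of local derivatives along disjoint
transpositions. Each derivative is odd in every pair of values that it involves.
Because of this, a simple coupling exhibits the sum \emph{exactly} as a
conditional expectation of a function on a product space. The representation
distorts the irreducible components by explicit scalars. The main algebraic step
undoes this distortion by a signed measure on $S_n$ of total variation $10^d$,
which is harmless for $q$-norms and for restrictions alike.

Couplings with product spaces, and derivatives along transpositions, come
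from~\cite{FKLM}; see also~\cite{KL}. Symmetrization goes back to Bourgain;
see~\cite{Hop}. Lemmas~\ref{lem:one} and~\ref{lem:product} are Rosenthal-type
inequalities in the manner of~\cite{Pin,GLZ,KLLM,KLM}, and we include their short
proofs. The induction behind Theorem~\ref{thm:level} follows~\cite{FKLM,KLM}. The
gain there comes from the free parameter $L$ in Lemma~\ref{lem:one}.

\subsection{Organization of the paper}
Section~\ref{sec:prelim} contains preliminaries. Section~\ref{sec:main} derives
Theorems~\ref{thm:noise} and~\ref{thm:bonami} from two lemmas, which are proved
in Sections~\ref{sec:inverse} and~\ref{sec:rosenthal}. Sections~\ref{sec:heat}
and~\ref{sec:level} prove Theorems~\ref{thm:heat} and~\ref{thm:level}, and
Section~\ref{sec:tight} contains the examples.

\section{Preliminaries}\label{sec:prelim}
We assume $n\ge2$, and set $h=\lfloor n/8\rfloor$. Note that
$\binom nd\le(8e)^d$ for $d>h$. Write
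\[
G_t(f)=\max_{|T|\le t}\norm{f_T}_2,\qquad
M_{t,d}(f)=\max_{|T|=t}\|(f_T)^{=d-t}\|_2 .
\]
Thus $M_{t,d}(f)\le G_t(f)$ and $M_{0,d}(f)=\|f^{=d}\|_2$. We often use the
inequality $\norm g_q\le\norm g_\infty^{1-2/q}\norm g_2^{2/q}$.

\subsection{The level decomposition}
Let $R_\sigma f(\pi)=f(\pi\sigma)$. A restriction of $R_\sigma f$ is, after
relabelling, a restriction of $f$ of the same size. Hence an operator
$W=\sum a_\sigma R_\sigma$, with $|W|:=\sum|a_\sigma|$, satisfies
\begin{equation}\label{eq:tv}
\norm{Wf}_q\le|W|\norm f_q,\qquad G_t(Wf)\le|W|\,G_t(f).
\end{equation}

Let $\Pi_df=f^{=d}$, and call the range of $\Pi_d$ \emph{level $d$}. It is the
sum of the isotypic components of the partitions $\lambda=(m,\nu)$ with first row
$m=n-d$ and $\nu\vdash d$~\cite{EFP}. We use the branching and Pieri rules and
the hook, Jacobi--Trudi and Frobenius formulas as in~\cite[Chapter I]{Mac}, and
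write $\dim$ for the number of standard tableaux of a (skew) shape. If $a_\sigma$
is a class function, then $W$ acts on the $\lambda$-component as the scalar
$\tr_\lambda(W)/\dim\lambda$. Define
\[
w_\lambda=\binom nd\frac{\dim\nu}{\dim\lambda},
\]
and let $w$ be the operator that multiplies the $\lambda$-component by
$w_\lambda$. The hook formula gives
\begin{equation}\label{eq:hook}
w_\lambda^{-1}=\prod_{i\ge1}\frac{m+i-\nu_i}{m+i}.
\end{equation}
Since $\frac{m+i}{m+i-\nu_i}=\prod_{j=1}^{\nu_i}(1+\frac1{m+i-j})$ and
$\nu_i\le m$, we have $1\le w_\lambda\le2^d$.

For $S\subseteq[n]$, let $E_Sf=\E[f\mid\pi|_S]$. This is the average of
$R_\sigma f$ over the $\sigma$ that fix $S$ pointwise. Let $A_k$ be the average
of $E_S$ over $|S|=k$. By the branching rule, $A_k$ has eigenvalue
$\dim(\lambda/(n-k))/\dim\lambda$. In particular, $\binom ndA_d=w$ on level $d$.
Setting $\Delta_S=\sum_{K\subseteq S}(-1)^{|S\setminus K|}E_K$, we have
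\begin{equation}\label{eq:N}
\N_\rho=\sum_k\binom nk\rho^k(1-\rho)^{n-k}A_k=\sum_S\rho^{|S|}\Delta_S .
\end{equation}

\begin{claim}\label{cl:mobius}
If $d\le n/2$ then $\sum_{|S|=d}\Delta_S=w\Pi_d$.
\end{claim}
\begin{proof}
The left side is $\binom nd\sum_{k\le d}(-1)^{d-k}\binom dkA_k$, which vanishes
above level $d$. Let $\lambda=(n-j,\nu)$ with $j\le d$. For $k\le d$ we have
$n-k\ge\nu_1$, so $\dim(\lambda/(n-k))=\binom kj\dim\nu$. Finally,
$\sum_k(-1)^{d-k}\binom dk\binom kj=1_{j=d}$.
\end{proof}

\subsection{Hypercontractivity in product spaces}
Given $q\ge2$ and a parameter $0<L\le q$, we always write
\[
\alpha=\sqrt{qe^L},\qquad\beta=3q/L .
\]

\begin{lem}\label{lem:one}
Let $a$ be a vector and $v$ a mean-zero random vector in a Euclidean space. Then
$\E|a+v|^q\le(|a|^2+\alpha^2\E|v|^2)^{q/2}+\beta^q\E|v|^q$.
\end{lem}
\begin{proof}
We may assume $a\ne0$. Let $\eta=L/q$ and
$\Phi=|a+v|^q-|a|^q-q|a|^{q-2}\langle a,v\rangle$. The Hessian of $|x|^q$ is at
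most $q(q-1)|x|^{q-2}$. So if $|v|\le\eta|a|$, Taylor's theorem gives
$\Phi\le\frac q2\alpha^2|a|^{q-2}|v|^2$. Otherwise
$\Phi\le2(|a|+|v|)^q\le2(2/\eta)^q|v|^q\le\beta^q|v|^q$. Take expectations and
use $x^{q/2}+\frac q2x^{q/2-1}y\le(x+y)^{q/2}$.
\end{proof}

\begin{cor}\label{cor:close}
Let $\norm f_2\le\eps$ and $b=\norm{f-\E f}_2$. If $\E v=0$,
$\norm v_2\le b/(2\alpha)$ and $\norm v_q\le\eps^{1-2/q}b^{2/q}/(2\beta)$, then
$\norm{\E f+v}_q^q\le\eps^{q-2}\norm f_2^2$.
\end{cor}
\begin{proof}
Lemma~\ref{lem:one} gives the bound $((\E f)^2+b^2/4)^{q/2}+\eps^{q-2}b^2/4$, and
$(\E f)^2+b^2=\norm f_2^2\le\eps^2$.
\end{proof}

\begin{lem}\label{lem:product}
Let $(Z_i)_{i\in X}$ be finitely many independent, finitely valued random
variables. Let $U=\sum_{S\subseteq X}u_S(Z_S)$, where each $u_S$ takes values in
a Euclidean space and has mean zero in each of its variables. Then
\[
\E|U|^q\le\sum_{I\subseteq X}\beta^{q|I|}\,
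\E\Big(\sum_{S\supseteq I}\alpha^{2|S\setminus I|}\,
\E\big[|u_S|^2\mid Z_I\big]\Big)^{q/2}.
\]
\end{lem}
\begin{proof}
We use induction on $|X|$, the case $X=\emptyset$ being trivial. Fix $i\in X$,
and write $U=a+v$, where $v$ collects the terms with $i\in S$. Apply
Lemma~\ref{lem:one} in the variable $Z_i$. The first resulting term is
$\E|U'|^q$, where $U'=(a,\alpha v)$ is a function of the other variables and $v$
is viewed as a vector in $L^2(Z_i)$. Its components are
$(u_S,\alpha u_{S\cup\{i\}})$, so by induction it is at most the sum of the terms
with $i\notin I$. For the second term, $\beta^q\E|v|^q$, apply induction for each
fixed value of $Z_i$. This gives the terms with $i\in I$.
\end{proof}

\section{Hypercontractivity: the derivative approach}\label{sec:main}
The first key lemma inverts $w$ on a single level.

\begin{lem}\label{lem:inverse}
For $d\le n/2$ there is an operator $W_d=\sum a_\sigma R_\sigma$, with $a_\sigma$
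a class function and $|W_d|\le10^d$, that equals $w^{-1}$ on level $d$.
\end{lem}

Together with Claim~\ref{cl:mobius} and the bound $|E_Kf|\le G_{|K|}(f)$, it
gives
\begin{equation}\label{eq:sup}
\|f^{=d}\|_\infty\le20^d\binom ndG_d(f)\qquad(d\le n/2).
\end{equation}
The second key lemma is a Rosenthal-type inequality on $S_n$. Let $C_0=250$.

\begin{lem}\label{lem:rosenthal}
Let $f_0,\dots,f_h\colon S_n\to\mathbb R$, and put
$\Gamma_t^2=\sum_{d=t}^hC_0^{2d}\alpha^{2(d-t)}M_{t,d}(f_d)^2$. Then
\[
\Big\|\sum_{d=0}^hw^2f_d^{=d}\Big\|_q^q\le
\sum_{d=0}^hC_0^{2d}\|f_d^{=d}\|_2^2
\sum_{t=0}^d\binom dt\alpha^{2(d-t)}\beta^{qt}\,\Gamma_t^{q-2}.
\]
\end{lem}

Taking a single nonzero $f_d=f$, and using $f^{=d}=W_d^2(w^2f^{=d})$
and~\eqref{eq:tv}, we obtain
\begin{equation}\label{eq:single}
\|f^{=d}\|_q\le C^d\,\|f^{=d}\|_2^{2/q}
\max_{0\le t\le d}\alpha^{d-t}\beta^tM_{t,d}(f)^{1-2/q}\qquad(d\le h).
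\end{equation}

\subsection{Hypercontractivity for the noise operator}
\begin{proof}[Proof of Theorem~\ref{thm:noise}]
Let $\ell=\min\{q,\log(qr)\}$ and $L=\ell/2$, so that $\rho_*=r^{2/q-1}\ell/q$.
Then
\begin{equation}\label{eq:params}
\beta r^{1-2/q}\rho_*=6,\qquad\alpha\rho_*\le6 .
\end{equation}
Indeed, $\alpha\rho_*=\ell e^{\ell/4}r^{2/q-1}q^{-1/2}$. For $q\ge4$ this is at
most $\ell e^{\ell/4}(qr)^{-1/2}\le\ell e^{-\ell/4}$, and for $q<4$ it is at most
$2e$. By~\eqref{eq:N} and Claim~\ref{cl:mobius},
\[
\N_\rho f=\E f+v_1+v_2,\qquad
v_1=\sum_{d=1}^h\rho^dwf^{=d},\quad v_2=\sum_{|S|>h}\rho^{|S|}\Delta_Sf .
\]
By convexity, it suffices to show that
$\norm{\E f+2v_j}_q^q\le\eps^{q-2}\norm f_2^2$ for $j=1,2$.

\paragraph{Low degrees.}
Take $f_0=f$ and $f_d=2\rho^dW_df$ for $1\le d\le h$, so that
$\sum w^2f_d^{=d}=\E f+2v_1$. With $\theta=20C_0\rho$, the bounds $w\ge1$
and~\eqref{eq:tv} give
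\[
C_0^d\|f_d^{=d}\|_2\le\theta^d\|f^{=d}\|_2,\qquad
C_0^dM_{t,d}(f_d)\le\theta^dr^t\eps .
\]
If $c$ is small, then $\alpha\theta\le\frac12$ and
$\beta\theta r^{1-2/q}\le\frac14$ by~\eqref{eq:params}. Therefore
$\Gamma_0\le\norm f_2\le\eps$, and $\Gamma_t\le(2\theta r)^t\eps$ for $t\ge1$.
Lemma~\ref{lem:rosenthal} yields
\[
\norm{\E f+2v_1}_q^q\le\eps^{q-2}\sum_d\|f^{=d}\|_2^2
\big(\alpha^2\theta^2+\theta^2\beta^q(2\theta r)^{q-2}\big)^d
\le\eps^{q-2}\norm f_2^2 .
\]

\paragraph{High degrees.}
Let $b=\norm{f-\E f}_2$. For $|S|=d\ge1$, the function $\Delta_Sf$ has mean zero,
$\norm{\Delta_Sf}_2\le2^db$ and $\norm{\Delta_Sf}_\infty\le(2r)^d\eps$. There are
at most $(8e)^d$ such sets when $d>h$. Summing geometric series,
\[
\norm{v_2}_2\le32e\rho\,b,\qquad
\norm{v_2}_q\le32e\rho\,r^{1-2/q}\eps^{1-2/q}b^{2/q}.
\]
By~\eqref{eq:params}, Corollary~\ref{cor:close} applies to $2v_2$ when $c$ is
small. This proves the first item.

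\paragraph{Eigenvalues.}
Let $\lambda$ have level $d\ge1$, and let $y_1<\dots<y_d$ be the entries below
the first row of a uniformly random standard tableau of shape $\lambda$. The
eigenvalue of $A_k$ is $\Pr[y_1>n-k]$. Condition on the relative order in which
these entries fill $\nu$. Then $y$ is a uniform increasing sequence in $[n]$,
subject to constraints of the form $y_i\ge c_i$. Increasing sequences form a
distributive lattice under the coordinatewise order, so the FKG inequality gives
$\Pr[y_1>n-k]\ge\binom kd/\binom nd$. By~\eqref{eq:N}, the eigenvalue of
$\N_\rho$ is at least $\rho^d$.
\end{proof}

\subsection{Hypercontractivity for low-degree functions}
\begin{proof}[Proof of Theorem~\ref{thm:bonami}]
We begin with the second item. For $k\le d$, \eqref{eq:sup} gives
\[
\|f^{=k}\|_q\le20^k\binom nk\eps^{1-2/q}\|f^{=k}\|_2^{2/q}.
\]
Summing over $k$ proves the bound with $n/d$ in place of $B$. For $k>h$, the
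constant in the last display is at most $C^k$. For $k\le h$,
use~\eqref{eq:single} with $L=\frac12\log q$. Then $\alpha,\beta\le6q/\log q$ and
$M_{t,k}(f)\le\eps$, so the constant is at most $(Cq/\log q)^k$. Summing again
proves the bound with $q/\log q$.

The first item follows when $d\le n/2$. When $d>n/2$, a $(2d,\eps)$-global
function has $\norm f_\infty\le\eps$, and the claim is immediate.
\end{proof}

\section{Proof of Lemma~\ref{lem:inverse}}\label{sec:inverse}
Take $W_0$ to be the identity, and assume $d\ge1$. Let $\mathrm{Alt}_k$ be the
average of $\operatorname{sign}(\sigma)R_\sigma$, where $K$ is a random
$k$-subset of $[n]$ and $\sigma$ is a random permutation of $K$. Then
$|\mathrm{Alt}_k|\le1$, and the eigenvalue of $\mathrm{Alt}_k$ is
$\dim(\lambda/(1^k))/\dim\lambda$. On level $d$ this vanishes for $k>d+1$.

Let $u\ge\lambda_1$ be an integer. Expanding the Jacobi--Trudi determinant along
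its first row gives $s_{(u,\lambda)}=\sum_k(-1)^ks_{(u+k)}s_{\lambda/(1^k)}$, and
hence
\[
\dim(u,\lambda)=\sum_k(-1)^k\binom{u+n}{u+k}\dim(\lambda/(1^k)).
\]
Divide by $\binom{u+n}n\dim\lambda$, and apply~\eqref{eq:hook} to the partition
$(u,\lambda)$:
\[
\prod_{i\ge1}\frac{u+i-\lambda_i}{u+i}
=\sum_k(-1)^k\frac{n(n-1)\cdots(n-k+1)}{(u+1)\cdots(u+k)}\cdot
\frac{\dim(\lambda/(1^k))}{\dim\lambda}.
\]
This is therefore an identity of rational functions of $u$. (It is the generating
series of the shifted elementary symmetric functions of Okounkov and
Olshanski~\cite{OO}.)

Now let $\lambda=(m,\nu)$ have level $d$. The first factor on the left vanishes
at $u=m-1$. By~\eqref{eq:hook}, the derivative of the left side at that point is
$w_\lambda^{-1}/m$. Differentiating the right side, we see that $w^{-1}$ agrees
on level $d$ with
\[
W_d=\sum_{k=1}^{d+1}(-1)^{k-1}\frac{n(n-1)\cdots(n-k+1)}{m(m+1)\cdots(m+k-1)}
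\Big(\sum_{i=0}^{k-1}\frac m{m+i}\Big)\mathrm{Alt}_k .
\]
As $m\ge n/2$, we get $|W_d|\le\sum_{k=1}^{d+1}k2^k=d2^{d+2}+2\le10^d$.\qed

\section{Proof of Lemma~\ref{lem:rosenthal}}\label{sec:rosenthal}
\subsection{Local derivatives}
For $|S|=d\le n/2$ and an injection $\iota\colon S\to[n]\setminus S$, define
\[
\D_{S,\iota}=\Big(\prod_{i\in S}\big(\mathrm{Id}-R_{(i\ \iota(i))}\big)\Big)E_S .
\]
Below, $\E_\iota$ denotes the average over all such injections.

\begin{claim}\label{cl:deriv}
For $d\le n/2$ we have
\[
\sum_{|S|=d}\E_\iota\,\D_{S,\iota}=w^2\Pi_d,\qquad
\sum_{|S|=d}\E_\iota\norm{\D_{S,\iota}f}_2^2\le8^d\|f^{=d}\|_2^2 .
\]
\end{claim}
\begin{proof}
Write $\D_{S,\iota}=2^dPE_S$, where $P$ is the orthogonal projection onto the
functions that are odd under all $d$ transpositions. If $S'$ misses one of the
pairs $\{i,\iota(i)\}$, then $PE_{S'}=0$. Hence $P$ vanishes below level $d$,
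while $E_S$ vanishes above level $d$.

Let $\lambda=(m,\nu)$ have level $d$. By the Pieri rule, $\tr_\lambda P$ counts
the ways to remove $d$ successive vertical strips of size two from $\lambda$,
weighted by the dimension of the remaining shape. Each strip has a box outside
the first row. So each takes exactly one box from $\nu$ and one from the first
row, and a single row remains. Since $m\ge d$, every standard order of removing
the boxes of $\nu$ is allowed. Thus $\tr_\lambda P=\dim\nu$.

The operator $\sum_{|S'|=d}E_{S'}$ acts on the $\lambda$-component as
$w_\lambda$. We have $PE_{S'}=0$ unless $S'$ is one of the $2^d$ transversals of
the pairs. These are images of $S$ under products of the $d$ transpositions,
which commute with $P$. Therefore
\[
w_\lambda\dim\nu=\sum_{|S'|=d}\tr_\lambda(PE_{S'})
=2^d\tr_\lambda(PE_S)=\tr_\lambda\D_{S,\iota}.
\]
The operator $\sum_S\E_\iota\D_{S,\iota}$ is invariant under conjugation, so its
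eigenvalue is $\binom ndw_\lambda\dim\nu/\dim\lambda=w_\lambda^2$.

For the inequality, $\norm{\D_{S,\iota}f}_2^2=4^d\langle f,E_SPE_Sf\rangle$, and
$E_SPE_S$ has the same traces as $PE_S$. So the sum equals
$2^d\langle f,w^2\Pi_df\rangle\le8^d\|f^{=d}\|_2^2$.
\end{proof}

For $z=((x_i,y_i))_{i\in S}\in([n]^2)^S$ with $2|S|$ distinct entries, put
\[
\delta_Sf(z)=\sum_{K\subseteq S}(-1)^{|K|}\,
\E\big[f\mid\pi(i)=y_i\text{ for }i\in K,\ \pi(i)=x_i\text{ for }i\in S\setminus K\big].
\]
Set $\delta_Sf(z)=0$ if some entry is repeated. Then
$\D_{S,\iota}f(\pi)=\delta_Sf(z_S)$, where $z_i=(\pi(i),\pi(\iota(i)))$. Moreover
$\delta_Sf$ changes sign under each \emph{flip} $(x_i,y_i)\mapsto(y_i,x_i)$. Let
$Z_1,\dots,Z_n$ be independent and uniform in $[n]^2$.

\begin{claim}\label{cl:link}
If $|I|=t\le d\le n/2$, then for every value of $Z_I$,
\[
\sum_{S\supseteq I,\ |S|=d}\E\big[\delta_Sf(Z_S)^2\mid Z_I\big]\le8^dM_{t,d}(f)^2 .
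\]
\end{claim}
\begin{proof}
We may assume that the entries of $Z_I$ are distinct. Choosing one entry from
each pair of $Z_I$ gives $2^t$ restrictions $T$ with domain $I$. Whenever
$\delta_Sf(Z_S)\ne0$, it is a signed sum of the $2^t$ numbers
$\delta_{S\setminus I}(f_T)(Z_{S\setminus I})$, computed in $S_n^T$. Each
possible value of $Z_{S\setminus I}$ has probability $n^{-2(d-t)}$. This is at
most its probability under the uniform law on tuples of distinct values unused by
$T$. By Cauchy--Schwarz, and by Claim~\ref{cl:deriv} in $S_n^T$ at level $d-t$,
the sum is at most $2^t\sum_T8^{d-t}\|(f_T)^{=d-t}\|_2^2\le8^dM_{t,d}(f)^2$.
\end{proof}

\subsection{The coupling}
Choose a uniformly random $X\subseteq[n]$ of size $h$, and a uniformly random
injection $\iota\colon X\to[n]\setminus X$. For $d\le h$ let
$\kappa_d=\binom nd/\binom hd\le(16e)^d$. Claim~\ref{cl:deriv} says that
\begin{equation}\label{eq:average}
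w^2f^{=d}(\pi)=\kappa_d\,\E_{X,\iota}\sum_{S\subseteq X,\ |S|=d}\delta_Sf(z_S).
\end{equation}
By convexity, it suffices to bound the $q$-norm of
$\sum_{S\subseteq X}\kappa_{|S|}\delta_Sf_{|S|}(z_S)$ for fixed $X$ and $\iota$.

Order $X$, and let $\mu_i$ be the law of $z_i$ given the earlier pairs. It is
uniform on the ordered pairs of distinct elements of a set of size at least
$3n/4+2$. So its atoms are at most $2/n^2$, and
$\mu_i'=2\,\mathrm{Unif}([n]^2)-\mu_i$ is a probability measure that is invariant
under the flip. Given $\pi$, sample the variables $Z_i$, $i\in X$, independently:
with probability $\frac12$ set $Z_i=z_i$, and otherwise draw $Z_i$ from $\mu_i'$.

Given the earlier $z_j$ and $Z_j$, the law of $Z_i$ is $\frac12(\mu_i+\mu_i')$,
which is uniform. Hence, unconditionally, the $Z_i$ are independent and uniform.
On the other hand, an odd function has $\mu_i'$-mean zero, so
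\[
\E[\delta_Sg(Z_S)\mid\pi]=2^{-|S|}\delta_Sg(z_S)\qquad\text{for every } g.
\]
Our function is therefore $\E[U\mid\pi]$, where
\[
U=\sum_{S\subseteq X}u_S,\qquad u_S=2^{|S|}\kappa_{|S|}\,\delta_Sf_{|S|}(Z_S),
\]
and its $q$-norm is at most $\norm U_q$.

Each $u_S$ has mean zero in each variable. Since $32e\sqrt8\le C_0$,
Claim~\ref{cl:link} gives, for $|I|=t$,
\[
\sum_{S\supseteq I}\alpha^{2|S\setminus I|}\E[u_S^2\mid Z_I]\le\Gamma_t^2,
\qquad\sum_{|S|=d}\E u_S^2\le C_0^{2d}\|f_d^{=d}\|_2^2 .
\]
By Lemma~\ref{lem:product} and the first bound,
\[
\norm U_q^q\le\sum_I\beta^{q|I|}\Gamma_{|I|}^{q-2}
\sum_{S\supseteq I}\alpha^{2|S\setminus I|}\E u_S^2 .
\]
Exchanging the sums and using the second bound completes the proof.\qed

\section{Hypercontractivity for the transposition walk}\label{sec:heat}
We have $\Ht_s=\exp(-\frac sn\sum_\tau(\mathrm{Id}-R_\tau))$, where $\tau$ runs
over the transpositions. The operator $\sum_\tau R_\tau$ has eigenvalue
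$\sum_{(i,j)\in\lambda}(j-i)$~\cite{DS}, which is at most $n(\lambda_1-1)/2$. So
the eigenvalues of $\Ht_s$ on level $d$ are at most $e^{-sd/2}$, and on level one
the eigenvalue is $e^{-s}$. We need to show that the norms of restrictions decay
at a comparable rate.

\subsection{Low degrees}
\begin{claim}\label{cl:proj}
If $d\le h$ then $G_d(f^{=d})\le C^dG_d(f)$.
\end{claim}
\begin{proof}
By Lemma~\ref{lem:inverse}, it suffices to bound $G_d$ of the inner sum
in~\eqref{eq:average}, for fixed $X$ and $\iota$. Let $|T|\le d$, and let $J$ be
the set of $i\in X$ such that $i$ or $\iota(i)$ is in the domain of $T$.
Condition on $T$ and on $z_J$. This fixes at most $2d$ coordinates, and preserves
invariance under the flips of the pairs outside $J$. Thus, for each
$I\subseteq J$, the functions $\delta_Sf(z_S)$ with $S\cap J=I$ are orthogonal.
The conditional law of $z_{S\setminus J}$ is at most $(n/(n-4d))^{2d}\le4^d$
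times the law of $Z_{S\setminus J}$. By Claim~\ref{cl:link}, the sum of these
functions has $2$-norm at most $32^{d/2}G_d(f)$. There are at most $2^d$ choices
of $I$.
\end{proof}

\begin{claim}\label{cl:decay}
If $1\le d\le n/2$ and $g^{\le d-1}=0$, then
$G_d(\Ht_{2s}g)^2\le2^de^{-sd/2}G_d(g)^2$.
\end{claim}
\begin{proof}
Let $|T|=t\le d$. The generator is central, so $\Ht_s=\Ht'\Ht''$, where $\Ht'$
uses the transpositions disjoint from the domain of $T$ and $\Ht''$ uses the
rest. The function $\Ht''g$ is an average of translates of $g$. Hence its
restriction to $T$ has norm at most $G_d(g)$, and is orthogonal to all functions
of degree less than $d-t$. On $S_n^T$, the operator $\Ht'$ is the transposition
semigroup at time $s(n-t)/n\ge s/2$. So $F=(\Ht_sg)^2$ satisfies
\begin{equation}\label{eq:start}
\E F_T\le e^{-sd/2}G_d(g)^2\,e^{st/2}.
\end{equation}

For $u\ge0$ let $\phi_u(T)=\E(\Ht_uF)_T$ and $\Lambda_u=1+e^{-u/2}(e^{s/2}-1)$.
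We claim that $\max_{|T|\le d}\phi_u(T)\Lambda_u^{-|T|}$ is nonincreasing in $u$.
It is enough to check that the derivative is nonpositive at each maximizing $T$.
Put $t=|T|$. We have
\[
\partial_u\phi_u(T)=\frac1n\sum_\tau\big(\phi_u(T^\tau)-\phi_u(T)\big),\qquad
T^\tau=\{(\tau(i),j):(i,j)\in T\}.
\]
Transpositions outside the domain of $T$ contribute zero, and those inside it
contribute at most zero, by maximality. For $(i,j)\in T$, averaging over the
position of the value $j$ shows that the transpositions $(i\ i')$ with $i'$
outside the domain contribute
\[
\frac{n-t+1}n\big(\phi_u(T\setminus\{(i,j)\})-\phi_u(T)\big)
\le-\tfrac12(1-\Lambda_u^{-1})\,\phi_u(T)=\frac{\Lambda_u'}{\Lambda_u}\phi_u(T),
\]
again by maximality. Summing over the $t$ pairs of $T$ proves monotonicity.

By~\eqref{eq:start} and $\Lambda_s\le2$, we get
$\phi_s(T)\le2^de^{-sd/2}G_d(g)^2$ for $|T|\le d$. Finally,
$(\Ht_{2s}g)^2\le\Ht_sF$ by Jensen's inequality.
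\end{proof}

\subsection{High degrees}
The count of splits in the next proof follows Berestycki~\cite{Ber}.

\begin{claim}\label{cl:cycles}
Let $s\ge32$ and $0\le F\le1$, and suppose $\E F_T\le\delta$ whenever
$|T|\le n/8$. Then $\norm{\Ht_sF}_\infty\le e^{sn/32}\delta+C^ne^{-csn}$.
\end{claim}
\begin{proof}
Write $\Ht_sF(\pi)=\E F(\pi\sigma)$, where $\sigma$ is the product of the
transpositions applied up to time $s$. Let $\ell=32(\log n)/s\le n/2$. Call a
cycle \emph{short} if its length is less than $\ell$, and let $I$ be the union of
the short cycles of $\sigma$.

Condition on $I$, on $\sigma|_I$ and on the cycle type of $\sigma$. Then $\sigma$
is uniform, outside $I$, in a conjugacy class with at most $n/\ell$ cycles. The
centralizer has order at most $n^{n/\ell}=e^{sn/32}$, so the class has density at
least $e^{-sn/32}$. If $|I|\le n/8$, the conditional expectation of
$F(\pi\sigma)$ is therefore at most $e^{sn/32}\delta$.

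It remains to bound $\Pr[|I|>n/8]$. Consider the graph on $[n]$ whose edges are
the transpositions applied so far. If $|I|>n/8$, one of two cases occurs.

\emph{Short cycles that are connected components cover more than $n/16$ points.}
Then some union of them has size between $n/16$ and $9n/16$, and no edge leaves
it. By a union bound, this has probability at most $2^ne^{-7sn/256}$.

\emph{At least $n/(16\ell)$ short cycles are not components.}
The number of such cycles cannot increase when two cycles merge. When a cycle
splits, it increases by at most two, and only if a short cycle is created. So at
least $n/(32\ell)$ splits created a short cycle. At any time, such a split must
use a transposition $(a\ \sigma^k(a))$ with $1\le k<\ell$, and there are at most
$n\ell$ of these. The number $Y$ of such splits is thus dominated by a Poisson
variable of mean $s\ell=32\log n$. Markov's inequality for $n^{Y/2}$ bounds the
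probability of this case by
\[
\exp\Big(32\sqrt n\log n-\frac{n\log n}{64\ell}\Big)\le e^{32n}e^{-sn/2048}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:heat}]
We prove the inequality for $\Ht_{3s}$, where $s\ge C_1\log(qr)$ and $C_1$ is a
large constant. Let $b=\norm{f-\E f}_2$.

For $1\le d\le h$, Claims~\ref{cl:proj} and~\ref{cl:decay} give
$G_d(\Ht_{3s}f^{=d})\le(Cr)^de^{-sd/4}\eps$. Also
$\|\Ht_{3s}f^{=d}\|_2\le e^{-sd/4}b$. By Theorem~\ref{thm:bonami},
\[
\|\Ht_{3s}f^{=d}\|_q\le(Cqr)^de^{-sd/4}\eps^{1-2/q}b^{2/q}.
\]

Let $g=f-f^{\le h}$, which we may assume is nonzero. By~\eqref{eq:sup} and
$\norm f_\infty\le r^n\eps$, we have $\norm g_\infty\le(Cr)^n\eps$.
Claim~\ref{cl:decay} with $d=h+1$ shows that $F=(\Ht_{2s}g)^2/\norm g_\infty^2$
satisfies the hypothesis of Claim~\ref{cl:cycles} with $\delta=2^ne^{-sn/16}$.
By Jensen's inequality, $\norm{\Ht_{3s}g}_\infty\le(Cr)^ne^{-csn}\eps$. Since
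also $\norm{\Ht_{3s}g}_2\le e^{-sn/8}b$, we get
\[
\norm{\Ht_{3s}g}_q\le(Cr)^ne^{-csn}\eps^{1-2/q}b^{2/q}.
\]

Summing these bounds, for large $C_1$ the function $v=\Ht_{3s}f-\E f$ satisfies
$\norm v_q\le\eps^{1-2/q}b^{2/q}/(6q)$. It also satisfies
$\norm v_2\le e^{-s}b\le b/(2\sqrt{eq})$. Now apply Corollary~\ref{cor:close}
with $L=1$.
\end{proof}

\section{Proof of the level-$d$ inequality}\label{sec:level}
Write $\Lambda=\log(\gamma_2/\gamma_1)$ and $Q=1+\Lambda/(d\log r)$. We prove
that $\|f^{=d}\|_2\le\gamma_1(KrQ)^{d/2}$ for a large absolute constant $K$, by
induction on $d$ and for all $n$ at once. The base case is
$\|f^{=0}\|_2\le\gamma_1$.

Suppose first that $d>h$. The operator $\binom ndA_d$ is positive semidefinite,
and equals $w\ge1$ on level $d$. Hence
\[
\|f^{=d}\|_2^2\le\binom nd\norm{A_df}_\infty\norm f_1\le(8er)^d\gamma_1^2 .
\]

Now let $1\le d\le h$, and suppose that $\|f^{=d}\|_2>\gamma_1(KrQ)^{d/2}$. For
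$|T|=t\ge1$, the function $f_T$ satisfies the hypothesis at level $d-t$, with
parameters $r^t\gamma_1$ and $r^t\gamma_2$. For $t<d$, its value of $Q$ is at
most $Qd/(d-t)$, and $(d/(d-t))^{d-t}\le e^t$. So for $K\ge e$ and $1\le t\le d$,
induction gives
\[
M_{t,d}(f)\le r^t\gamma_1e^{t/2}(KrQ)^{(d-t)/2}\le(r/Q)^{t/2}\|f^{=d}\|_2 .
\]
The outer inequality also holds for $t=0$.

Choose $q=2+Q\log r$ and $L=\frac12\log r$. Then $q\le4Q\log r$, so
\[
\alpha^2=q\sqrt r\le4rQ,\qquad\beta=\frac{6q}{\log r}\le24Q .
\]
Also $Q\le2q\le2^q$, and therefore $\beta(r/Q)^{1/2-1/q}\le48\sqrt{rQ}$.
By~\eqref{eq:single},
\[
\|f^{=d}\|_q\le(C\sqrt{rQ})^d\|f^{=d}\|_2 .
\]
Since $q\ge\Lambda/d$, we have
$\norm f_{q/(q-1)}\le\gamma_1^{1-2/q}\gamma_2^{2/q}\le e^{2d}\gamma_1$. By
H\"older's inequality,
\[
\|f^{=d}\|_2^2=\langle f,f^{=d}\rangle\le\gamma_1(Ce^2\sqrt{rQ})^d\|f^{=d}\|_2 .
\]
Here $C$ does not depend on $K$, so this is a contradiction when $K$ is
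large.\qed

\section{Tightness}\label{sec:tight}
The first three examples adapt the Poisson and AND examples of~\cite{KLM} to
permutations.

\subsection{The noise rate and the time}
Fix $q,r\ge2$. Let $Y$ be the number of fixed points $i\le n/r^2$, and let
$f=r(Y-\E Y)$. This function lies in level one. As
$\operatorname{Var}Y\le\E Y\le r^{-2}$, we have $\norm f_2\le1$. Given a
restriction of size $t\ge1$, the number of unrestricted fixed points has second
moment at most $2$. So $\norm{f_T}_2\le r(t+2)\le3r^t$, and $f$ is $3$-global
with constant $r$.

As $n\to\infty$, $Y$ converges in law to a Poisson variable of mean $r^{-2}$.
Hence, for every $k\ge1$,
\[
\liminf_n\norm f_q\ge r\,(k-\tfrac14)\big(e^{-1}(r^2k)^{-k}\big)^{1/q}.
\]
Take $k=1$ if $q\le\log(qr)$. Otherwise take $k=\lfloor q/\log(qr)\rfloor$, so
that $(r^2k)^{k/q}\le e^2$. In both cases $\norm f_q\ge c/\rho_*(q,r)$ for large
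$n$.

Thus \emph{any} operator that satisfies the inequality of Theorem~\ref{thm:noise}
for large $n$, and acts on level one as a scalar, has that scalar at most
$C\rho_*$. For $\N_\rho$ this forces $\rho\le C\rho_*$. For $\Ht_s$ it forces
$e^{-s}\le C\rho_*$. When $q\ge3$ we have
$\rho_*\le(\log(qr)/(qr))^{1/3}\le(qr)^{-1/6}$, and so
$s\ge\frac16\log(qr)-C$.

\subsection{Low-degree functions}
Fix $n,d,q$, and let $p=\lfloor B\rfloor\ge1$ and $k=pd$. Take
$\lfloor n/d\rfloor\ge p$ disjoint blocks of size $d$ in $[n]$. They cover at
least $n/2$ points. Let $Y$ count the covered points $i$ for which $\pi(i)$ is in
the block of $i$. The function $f=\binom Yd$ has degree at most $d$.

Under any restriction, the number $Y'$ of unrestricted points counted by $Y$
satisfies $\E\binom{Y'}j\le d^j/j!$. Hence $\E4^{Y'}\le e^{3d}$. As $f\le2^Y$,
the function $f$ is $(2d,4^de^{3d/2})$-global.

For $j\le d$ we have $d(d-1)\cdots(d-j+1)\ge(d/e)^j$. Therefore
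\[
(2ep)^{-k}=\Big(\frac n{2k}\Big)^k\Big(\frac d{en}\Big)^k
\le\E\binom Yk\le\E\big[2^Y1_{Y\ge k}\big]\le e^{3d/2}\Pr[Y\ge k]^{1/2}.
\]
Since $p\log(2ep)\le Cq$, it follows that
$\norm f_q\ge p^d\Pr[Y\ge k]^{1/q}\ge(cB)^d$. This matches
Theorem~\ref{thm:bonami}.

\subsection{The level-$d$ inequality}
Fix $r\ge2$ and $k\ge d$, let $n\to\infty$, and let $f$ be the indicator that
$\pi(i)\le n/r$ for all $i\le k$. Its mean $\mu$ tends to $r^{-k}$. The
hypothesis of Theorem~\ref{thm:level} holds with $\gamma_1=(1+o(1))\mu$ and
$\gamma_2=\sqrt{\gamma_1}$, and the theorem gives the upper bound
$\mu^2(Crk/d)^d$.

For $S\subseteq[k]$ of size $d$, and uniformly over tuples of distinct entries,
\[
\delta_Sf=r^{-(k-d)}\prod_{i\in S}\big(1_{x_i\le n/r}-1_{y_i\le n/r}\big)+o(1).
\]
So $\norm{\D_{S,\iota}f}_2^2\to r^{-2k}(2(r-1))^d\ge r^{-2k}r^d$. Summing over
these $S$, Claim~\ref{cl:deriv} gives
$\|f^{=d}\|_2^2\ge(1-o(1))\mu^2(rk/(8d))^d$.

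\subsection{Proof of Proposition~\ref{prop:false}}
Let $n=j^2$ and $\zeta=e^{2\pi\mathrm i/j}$. Define $\varphi(\sigma)$ to be
$j^{\#\mathrm{cycles}(\sigma)}$ if all cycle lengths of $\sigma$ are divisible by
$j$, and $0$ otherwise. Then $\norm\varphi_\infty=j^j\le C^n$. The value
$\varphi(\sigma)$ is the power sum indexed by the cycle type of $\sigma$,
evaluated at $(1,\zeta,\dots,\zeta^{j-1})$. By Frobenius' formula,
\[
\varphi=\sum_\lambda s_\lambda(1,\zeta,\dots,\zeta^{j-1})\,\chi_\lambda ,
\]
and only partitions with at most $j$ rows contribute. All of these have
$\lambda_1>j$, except the $j\times j$ square $\lambda_0$, whose coefficient is
$\pm1$. So $\rho\mapsto\sum_d\rho^d\varphi^{=d}$ is a polynomial of degree
$D=n-j$, with leading coefficient $\pm\chi_{\lambda_0}$. Taking its $D$-th finite
difference over equally spaced points of $[0,\rho_0]$,
\[
\norm{\chi_{\lambda_0}}_q\le(2e/\rho_0)^n
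\max_{0\le\rho\le\rho_0}\Big\|\sum_d\rho^d\varphi^{=d}\Big\|_q .
\]
All hooks of $\lambda_0$ have length at most $2j$, so
$\dim\lambda_0\ge n!/(2j)^n\ge c^n\sqrt{n!}$. Evaluating at the identity gives
$\norm{\chi_{\lambda_0}}_q\ge(n!)^{-1/q}\dim\lambda_0$. Now take
$f=\varphi/\norm\varphi_\infty$.\qed

\end{document}
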